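\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\vol}{{\operatorname{vol}}}
\newcommand{\A}{{\mathcal A}}

\newtheorem{thm}{Theorem}
\newtheorem*{quoted}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defini}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Logvinenko-Sereda sets by interpolation on geodesics]{Carleson measures and Logvinenko-Sereda sets by calculus along geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ortega-Cerd\`a and Pridhnani described the Carleson measures and the Logvinenko-Sereda sets for sums of Laplace eigenfunctions on a compact manifold. We give short proofs of both theorems, with no kernel estimates, harmonic extension or blow-up. The main step is Lagrange interpolation along a geodesic, and it gives an explicit constant at high frequency.
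\end{abstract}
\maketitle

\section*{Introduction and statement of the results}

Throughout, $(M,g)$ is a closed connected $C^\infty$ Riemannian manifold, $m\ge2$ is its dimension, $dV$ its volume element and $\Delta$ its Laplacian. Fix an orthonormal basis $\{\phi_i\}$ of $L^2(M)$ with $\phi_i$ real and $-\Delta\phi_i=\lambda_i\phi_i$. For $L\ge1$ put
\[
E_L=\operatorname{span}\{\phi_i:\ \lambda_i\le L\},
\]
and let $P_L$ be the orthogonal projection onto $E_L$.

A function in $E_L$ oscillates at the scale $1/\sqrt L$, so the inequalities
\[
\int_M|f|^2d\mu_L\le K\int_M|f|^2dV,\qquad
\int_M|f|^2dV\le K\int_{A_L}|f|^2dV
\]
should depend only on how the measure $\mu_L$ and the set $A_L$ are distributed at that scale. When they hold for all $f\in E_L$ with $K$ independent of $L$, one speaks of Carleson measures and of Logvinenko-Sereda sets, respectively. We give new proofs of the two theorems of Ortega-Cerd\`a and Pridhnani \cite{OP} that make this precise.

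\begin{thm}\label{thmCM}
A family of measures $\mu=\{\mu_L\}_{L\ge1}$ is $L^2$-Carleson if and only if
\begin{equation}\label{sparse}
\sup_{L}\sup_{z\in M}\frac{\mu_L(B(z,1/\sqrt L))}{\vol(B(z,1/\sqrt L))}<\infty .
\end{equation}
\end{thm}

\begin{thm}\label{thmLS}
A family of sets $\A=\{A_L\}_{L\ge1}$ is Logvinenko-Sereda if and only if, for some $r>0$,
\[
\inf_{L}\inf_{z\in M}\frac{\vol(A_L\cap B(z,r/\sqrt L))}{\vol(B(z,r/\sqrt L))}>0 .
\]
\end{thm}

The hardest implication is the sufficiency in Theorem \ref{thmLS}. In \cite{OP} it is proved by contradiction. The functions are extended harmonically to $M\times\R$ and rescaled around well chosen points, mean value and gradient estimates produce a limit, and this limit is a real analytic function with too many zeros. The two necessity statements are deduced there from H\"ormander's estimates for the spectral function and its Riesz means. Wang, Xu and Zhang \cite{WXZ} have treated $L^p$ norms and manifolds with boundary. They keep the blow-up argument, and build their test functions from heat kernel bounds.

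Our argument is direct. We recover $f(z)$ by interpolation from $k$ points of $A_L$ lying on a geodesic through $z$. Up to a power of $1+r$, the error has relative size $r^k/k!$ in $L^2(M)$, and it can be absorbed when $k$ is large. This scheme is known in Euclidean space \cite{BF,Kov,Marbach}, as we explain in Section \ref{secLS}. The obstacle on a manifold that is merely smooth is that the constants in the estimates for $k$ derivatives may grow very fast with $k$. The point of this note is that these constants affect only terms of lower order in $L$. Since $k$ can be chosen before $L$, they do no harm. For the necessity statements we simply apply $P_L$ to a bump function.

Two classical facts are quoted. One is the spectral description \eqref{sobolev} of the Sobolev norms. The other is Aronszajn's unique continuation theorem. It serves only for a bounded range of $L$, which the blow-up arguments, where $L\to\infty$, do not address either (see Remark \ref{remUC}).

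We write $X\lesssim Y$ when $X\le CY$ with $C$ depending on $M$ alone, and $X\approx Y$ when $X\lesssim Y\lesssim X$. Constants that may also depend on an integer $k$ are written $C_k$. The open geodesic ball is $B(z,s)$. Sets are Borel, and measures are finite positive Borel measures (either condition in Theorem \ref{thmCM} forces finiteness). Functions are real valued; the complex case follows by separating real and imaginary parts.

Section \ref{secB} contains the estimates for derivatives in $E_L$, and Section \ref{secG} two inequalities valid for all smooth functions. Theorem \ref{thmCM} is proved in Section \ref{secCM} and Theorem \ref{thmLS} in Section \ref{secLS}.

\section{Derivatives of functions in $E_L$}\label{secB}

Let $\nabla$ be the Levi-Civita connection, and let $|T|$ be the Hilbert-Schmidt norm of a tensor $T$. Elliptic regularity (see \cite[Chapters 4 and 5]{Tay}) says that, for each integer $k\ge0$, the quantities
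\begin{equation}\label{sobolev}
\|u\|_{H^k}^2=\sum_{j=0}^k\|\nabla^ju\|_2^2
\qquad\text{and}\qquad
\sum_i(1+\lambda_i)^k\langle u,\phi_i\rangle^2
\end{equation}
are comparable, with constants depending on $M$ and $k$. In particular,
\begin{align}
\|f\|_{H^k}&\le C_kL^{k/2}\|f\|_2, && f\in E_L,\label{low}\\
\|u-P_Lu\|_{H^j}&\le C_kL^{(j-k)/2}\|u\|_{H^k}, && u\in H^k,\quad 0\le j\le k.\label{high}
\end{align}
For large $L$, the unknown constant in \eqref{low} can be removed.

\begin{lemma}[Bernstein inequality]\label{bernstein}
For each $k\ge1$ there is $\Lambda_k\ge1$ such that
\[
\|\nabla^kf\|_2\le2L^{k/2}\|f\|_2\qquad\text{for all }L\ge\Lambda_k,\ f\in E_L .
\]
\end{lemma}

\begin{proof}
The principal symbol of $\nabla^k$ at a covector $\zeta$ is $(i\zeta)^{\otimes k}$, which has norm $|\zeta|^k$. So $(\nabla^k)^*\nabla^k$ and $(-\Delta)^k$ have the same principal symbol $|\zeta|^{2k}$, and their difference is a differential operator of order at most $2k-1$. By \eqref{low},
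\begin{align*}
\|\nabla^kf\|_2^2&\le\langle(-\Delta)^kf,f\rangle+C_k\|f\|_{H^{2k-1}}\|f\|_2\\
&\le\bigl(L^k+C_k'L^{k-1/2}\bigr)\|f\|_2^2 .\qedhere
\end{align*}
\end{proof}

\section{Restriction to geodesics}\label{secG}

By compactness we can fix $s_0\in(0,1]$, smaller than the injectivity radius, such that in geodesic polar coordinates around any point
\begin{equation}\label{polar}
dV=J(t,\theta)\,t^{m-1}dt\,d\theta,\qquad \tfrac12\le J\le2\quad\text{for }t\le s_0 .
\end{equation}
It follows that
\begin{equation}\label{balls}
\vol(B(z,s))\approx\min(s,1)^m\qquad\text{for all }z\in M,\ s>0 .
\end{equation}
For a measure $\nu$ and a function $F\ge0$, Fubini's theorem gives
\begin{equation}\label{fubini}
\int_M\Bigl(\int_{B(z,s)}F\,dV\Bigr)d\nu(z)=\int_MF(w)\,\nu(B(w,s))\,dV(w).
\end{equation}
We also fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$.

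Let $T$ be a smooth tensor field, $\gamma$ a unit speed geodesic, and $\omega$ a parallel unit tensor along $\gamma$ of the same type as $T$. Put $\varphi(t)=\langle T(\gamma(t)),\omega(t)\rangle$. Since $\dot\gamma$ and $\omega$ are parallel, $\varphi^{(j)}=\langle\nabla^jT,\dot\gamma^{\otimes j}\otimes\omega\rangle$, and so
\begin{equation}\label{along}
|\varphi^{(j)}(t)|\le|\nabla^jT|(\gamma(t)).
\end{equation}
This applies in particular to $\varphi=u\circ\gamma$ for a function $u$.

The first lemma is a form of Sobolev's inequality. We include its classical proof because we need to know that the constant does not depend on the rank of $T$.

\begin{lemma}\label{maximal}
For every smooth tensor field $T$, every measure $\nu$ and $0<s\le s_0$,
\[
\int_M\sup_{B(z,s)}|T|^2\,d\nu(z)\lesssim
\sup_{w\in M}\frac{\nu(B(w,2s))}{s^m}\ \sum_{j=0}^ms^{2j}\|\nabla^jT\|_2^2 .
\]
\end{lemma}

\begin{proof}
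Let $w\in B(z,s)$, let $\gamma$ start at $w$, and choose $\omega$ so that $\varphi(0)=|T(w)|$. Integration by parts and \eqref{along} give
\begin{align*}
|T(w)|&=\frac{(-1)^m}{(m-1)!}\int_0^s\frac{d^m}{dt^m}\bigl[\chi(t/s)\varphi(t)\bigr]\,t^{m-1}dt\\
&\lesssim\sum_{j=0}^ms^{j-m}\int_0^s|\nabla^jT|(\gamma(t))\,t^{m-1}dt .
\end{align*}
Average over the direction of $\gamma$. By \eqref{polar}, the Cauchy-Schwarz inequality and the inclusion $B(w,s)\subset B(z,2s)$,
\[
\sup_{B(z,s)}|T|^2\lesssim\sum_{j=0}^ms^{2j-m}\int_{B(z,2s)}|\nabla^jT|^2dV .
\]
Now integrate with respect to $\nu$ and use \eqref{fubini}.
\end{proof}

The second lemma is the interpolation step.

\begin{lemma}\label{interpolation}
Let $B=B(z,s)$ with $s\le s_0$, and suppose that $\vol(A\cap B)\ge\rho\,\vol(B)$ with $0<\rho\le1$. Then for all $u\in C^\infty(M)$ and $k\ge1$,
\[
|u(z)|\le\Bigl(\frac{32em}{\rho}\Bigr)^k\Bigl(\frac1{\vol(B)}\int_{A\cap B}u^2\,dV\Bigr)^{1/2}
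+\frac{s^k}{k!}\sup_B|\nabla^ku| .
\]
\end{lemma}

\begin{proof}
Call $a$ the square root on the right. By Chebyshev's inequality, the set $G=\{w\in A\cap B:|u(w)|\le2a/\rho\}$ has volume at least $\rho\,\vol(B)/2$. Put $S_\theta=\{t\in(0,s):\exp_z(t\theta)\in G\}$. By \eqref{polar},
\[
2s^{m-1}\int|S_\theta|\,d\theta\ \ge\ \vol(G)\ \ge\ \frac{\rho s^m}{4m}\int d\theta ,
\]
so there is a direction $\theta$ with $|S_\theta|\ge\rho s/(8m)$.

Let $\eta=\rho s/(16mk)$. Fewer than $k$ intervals of length $2\eta$ cannot cover $S_\theta$. We can therefore pick, one after another, $k$ points of $S_\theta$ at mutual distances at least $\eta$. Label them $t_1<\dots<t_k$, so that $|t_i-t_j|\ge|i-j|\eta$. Lagrange's formula for $\varphi(t)=u(\exp_z(t\theta))$ reads
\[
\varphi(0)=\sum_{j=1}^k\varphi(t_j)\prod_{i\ne j}\frac{t_i}{t_i-t_j}
+\frac{\varphi^{(k)}(\tau)}{k!}\prod_{j=1}^k(-t_j)
\]
for some $\tau\in(0,s)$. By \eqref{along}, the last term is at most $(s^k/k!)\sup_B|\nabla^ku|$ in absolute value. In the sum we have $|\varphi(t_j)|\le2a/\rho$, while
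\begin{align*}
\sum_{j=1}^k\prod_{i\ne j}\frac{t_i}{|t_i-t_j|}
&\le\sum_{j=1}^k\frac{(s/\eta)^{k-1}}{(j-1)!\,(k-j)!}
=\frac{(2s/\eta)^{k-1}}{(k-1)!}\\
&=\frac{k^k}{k!}\Bigl(\frac{32m}\rho\Bigr)^{k-1}
\le e^k\Bigl(\frac{32m}\rho\Bigr)^{k-1}.\qedhere
\end{align*}
\end{proof}

\section{The characterization of Carleson measures}\label{secCM}

\begin{defini}
The family $\mu$ is \textbf{$L^2$-Carleson} if, for some constant $K$,
\begin{equation}\label{carleson}
\int_Mf^2d\mu_L\le K\|f\|_2^2\qquad\text{for all }L\ge1,\ f\in E_L .
\end{equation}
\end{defini}

\begin{proof}[Proof of Theorem \ref{thmCM}]
By \eqref{balls}, condition \eqref{sparse} means that $\mu_L(B(z,1/\sqrt L))\le KL^{-m/2}$ for some $K$ and all $z$ and $L$. Assume this, and let $f\in E_L$. Lemma \ref{maximal} with $\nu=\mu_L$ and $s=s_0/(2\sqrt L)$, followed by \eqref{low}, gives
\[
\int_Mf^2d\mu_L\lesssim K\sum_{j=0}^mL^{-j}\|\nabla^jf\|_2^2\lesssim K\|f\|_2^2 .
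\]

Conversely, assume \eqref{carleson}. Let $z\in M$ and $s=R/\sqrt L$, where $R=R(M)\ge2$ is chosen below. Suppose first that $s\le s_0$, and put $u=\chi(d(z,\cdot)/s)$. In normal coordinates $u=\chi(|x|/s)$, so $|\nabla^ju|\lesssim s^{-j}$ for $j\le m$. Hence $\|u\|_2^2\lesssim s^m$ and $\|u\|_{H^m}^2\lesssim s^{-m}$. Apply Lemma \ref{maximal} to $v=u-P_Lu$, with radius $1/\sqrt L$ and with $\nu$ a Dirac mass. By \eqref{high},
\[
\|v\|_\infty^2\lesssim L^{m/2}\sum_{j=0}^mL^{-j}\|\nabla^jv\|_2^2
\lesssim L^{-m/2}\|u\|_{H^m}^2\lesssim R^{-m}.
\]
Fix $R$ so large that this forces $\|v\|_\infty\le1/2$. On $B(z,1/\sqrt L)$ we have $u=1$, and thus $P_Lu\ge1/2$. Therefore
\[
\mu_L(B(z,1/\sqrt L))\le4\int_M(P_Lu)^2d\mu_L\le4K\|u\|_2^2\lesssim KL^{-m/2}.
\]
If instead $s>s_0$, then $L\lesssim1$, and \eqref{carleson} with $f=1$ gives $\mu_L(M)\le K\vol(M)\lesssim KL^{-m/2}$.
\end{proof}

\section{The characterization of Logvinenko-Sereda sets}\label{secLS}

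We begin with the origin of the method. The model for Theorem \ref{thmLS} is the theorem of Logvinenko and Sereda \cite{LS} on functions in $\R^m$ with bounded spectrum. Kovrijkine \cite{Kov} obtained a constant that is polynomial in the density. The reduction to a well chosen segment comes from his work, and so does the absorption of a remainder by Bernstein's inequality. Marbach \cite[Appendix A.5]{Marbach} proves the Euclidean theorem from Remez and Bernstein inequalities, without Kovrijkine's division into good and bad cubes. The one-dimensional part of Lemma \ref{interpolation} (Chebyshev's inequality, separated nodes, Lagrange's formula) is the argument in Badalucco and Franchi \cite[Appendix A]{BF}, who point to a similar one of Nazarov, Sodin and Volberg \cite{NSV}. On manifolds, Pesenson's sampling theorems (see for instance \cite{Pes}) also combine local Sobolev estimates with Bernstein's inequality. There the error is absorbed by taking the radius small, whereas here $r$ is arbitrary and the gain has to come from $k!$.

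\begin{defini}
The family $\A$ is \textbf{Logvinenko-Sereda} if, for some constant $K$,
\begin{equation}\label{ls}
\|f\|_2\le K\|f\|_{L^2(A_L)}\qquad\text{for all }L\ge1,\ f\in E_L .
\end{equation}
It is \textbf{relatively dense} if there are $r>0$ and $\rho\in(0,1]$ such that, for all $L\ge1$,
\begin{equation}\label{dense}
\vol(A_L\cap B(z,r/\sqrt L))\ge\rho\,\vol(B(z,r/\sqrt L))\qquad\text{for all }z\in M .
\end{equation}
\end{defini}

Theorem \ref{thmLS} asserts that these two properties coincide. We start with necessity.

\begin{prop}\label{necessity}
A Logvinenko-Sereda family is relatively dense.
\end{prop}

\begin{proof}
Let $s=r/\sqrt L$, $B=B(z,s)$ and $u=\max(1-d(z,\cdot)/s,\,0)$. Since $u\ge1/2$ on $B(z,s/2)$, \eqref{balls} gives $\|u\|_2\ge c\,\vol(B)^{1/2}$ with $c=c(M)>0$. The function $u$ is $1/s$-Lipschitz and vanishes outside $B$. As $\|\nabla u\|_2^2=\sum_i\lambda_i\langle u,\phi_i\rangle^2$, the difference $v=u-P_Lu$ satisfies
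\[
\|v\|_2\le L^{-1/2}\|\nabla u\|_2\le r^{-1}\vol(B)^{1/2}.
\]
Applying \eqref{ls} to $P_Lu=u-v$, we get
\begin{align*}
c\,\vol(B)^{1/2}\le\|P_Lu\|_2+\|v\|_2
&\le K\|u\|_{L^2(A_L)}+(K+1)\|v\|_2\\
&\le K\,\vol(A_L\cap B)^{1/2}+\frac{K+1}r\,\vol(B)^{1/2}.
\end{align*}
With $r=2(K+1)/c$, this yields \eqref{dense} for $\rho=c^2/(4K^2)$.
\end{proof}

Next comes sufficiency for large $L$, with a constant of the same form as Kovrijkine's.

\begin{prop}\label{largeL}
For each $r>0$ there is $L_0=L_0(M,r)$ with the following property. If $L\ge L_0$ and $A_L$ satisfies \eqref{dense}, then
\[
\|f\|_2\le(C/\rho)^{C(1+r)}\|f\|_{L^2(A_L)}\qquad\text{for all }f\in E_L,
\]
where $C$ depends only on $M$.
\end{prop}

\begin{proof}
Suppose that $s=r/\sqrt L\le s_0$. Apply Lemma \ref{interpolation} to $f$ at every $z\in M$, and take $L^2(dV)$ norms in $z$. Estimate the first term by \eqref{balls} and \eqref{fubini}, and the second by Lemma \ref{maximal} with $T=\nabla^kf$ and $d\nu=dV$. The result is
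\begin{equation}\label{main}
\|f\|_2\le D\Bigl(\frac{32em}\rho\Bigr)^k\|f\|_{L^2(A_L)}
+\frac{D}{k!}\sum_{j=k}^{k+m}s^{j}\|\nabla^{j}f\|_2
\end{equation}
for all $k\ge1$, with $D=D(M)$ independent of $k$.

First choose $k$, in terms of $M$ and $r$ only, so that
\[
\frac{2D}{k!}\sum_{j=k}^{k+m}r^j\le\frac12 .
\]
Since $k!\ge(k/e)^k$, the left side is at most $2D(m+1)(1+r)^me^{-k}$ once $k\ge e^2r$. So we may take $k\lesssim1+r$.

Then put $L_0=\max\{(r/s_0)^2,\Lambda_k,\dots,\Lambda_{k+m}\}$. For $L\ge L_0$ and $k\le j\le k+m$, Lemma \ref{bernstein} gives $s^j\|\nabla^jf\|_2\le2r^j\|f\|_2$. The last term of \eqref{main} is thus at most $\|f\|_2/2$, and
\[
\|f\|_2\le2D(32em/\rho)^k\|f\|_{L^2(A_L)} .\qedhere
\]
\end{proof}

The range $L\le L_0$ involves a single finite dimensional space. We use the following special case of the theorem in \cite{Aro}.

\begin{quoted}[Aronszajn]
An eigenfunction of the Laplacian on a connected smooth Riemannian manifold that vanishes to infinite order at some point is identically zero.
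\end{quoted}

\begin{lemma}\label{smallL}
Given $L_0\ge1$ and $\delta>0$, there is $K$ such that $\|f\|_2\le K\|f\|_{L^2(A)}$ whenever $f\in E_{L_0}$ and $\vol(A)\ge\delta$.
\end{lemma}

\begin{proof}
Let $f\in E_{L_0}$ be nonzero. The component of $f$ in each eigenspace equals $p(\Delta)f$ for some polynomial $p$. If $f$ vanished to infinite order at a point, so would all these components, contrary to Aronszajn's theorem. Hence, in a chart, each zero of $f$ lies on one of the countably many hypersurfaces $\{\partial^\alpha f=0,\ d(\partial^\alpha f)\ne0\}$. It follows that $\vol\{f=0\}=0$.

If the lemma were false, there would be unit vectors $f_n\in E_{L_0}$ and sets $G_n$ with $\vol(G_n)\ge\delta$ and $\|f_n\|_{L^2(G_n)}\to0$. Along a subsequence, $f_n$ converges to a unit vector $f\in E_{L_0}$, and then $\|f\|_{L^2(G_n)}\to0$. But $\vol\{|f|<\epsilon\}\le\delta/2$ for some $\epsilon>0$, so $\|f\|_{L^2(G_n)}^2\ge\epsilon^2\delta/2$ for all $n$, a contradiction.
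\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLS}]
One implication is Proposition \ref{necessity}. For the other, let $\A$ be relatively dense. Proposition \ref{largeL} gives \eqref{ls} for $L\ge L_0$. For $L\le L_0$ we have $E_L\subset E_{L_0}$, and $\vol(A_L)\gtrsim\rho\min(r/\sqrt{L_0},1)^m$ by \eqref{balls} and \eqref{dense}. Lemma \ref{smallL} then gives \eqref{ls} in this range too.
\end{proof}

\begin{remark}\label{remUC}
Any proof that covers all $L\ge1$ must use or establish some form of unique continuation. Indeed, suppose that an eigenfunction $\phi\in E_{L_1}$ vanishes on a set $Z$ of positive volume. Put $A_{L_1}=Z$, and $A_L=M$ for $L\ne L_1$. This family is relatively dense, with any $r>\sqrt{L_1}\operatorname{diam}M$, so Theorem \ref{thmLS} forces $\phi=0$. Aronszajn's theorem plays no part in the uniformity as $L\to\infty$, which is Proposition \ref{largeL}.
\end{remark}

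\end{document}
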